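\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sC}{\mathsf{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rhp}[theorem]{RH problem}
\numberwithin{equation}{section}

\begin{document}
\title{Asymptotics of the multi-level Meijer-$G$ determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The joint law of the smallest eigenvalues in a Cauchy chain of $p$ random matrices leads to a Fredholm determinant with a $p\times p$ matrix kernel. We find its large gap asymptotics, including the multiplicative constant, for every $p$, every choice of levels and all admissible exponents. The answer is expressed through the zeros and critical points of the real polynomial whose critical values are the gap sizes, taken with alternating signs. The proof analyzes a $(p+1)\times(p+1)$ Riemann-Hilbert problem uniformly as its Riemann surface degenerates.
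\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

The smallest eigenvalues of a large Laguerre unitary matrix form the Bessel point process. Tracy and Widom \cite{TW} conjectured that, in a suitable normalization, the probability that this process leaves $(0,s)$ empty behaves like
\begin{equation}\label{bessel}
\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}}\,(4s)^{-\alpha^2/4}e^{-s+2\alpha\sqrt s},\qquad s\to\infty,
\end{equation}
where $G$ is the Barnes function. This was proved in \cite{Ehr} for $|\alpha|<1$ and in \cite{DKV} for all $\alpha>-1$. The present paper concerns the corresponding question for several coupled matrices.

The Cauchy chain consists of $p$ positive definite $n\times n$ Hermitian matrices with joint density proportional to
\[
\prod_{j=1}^p\det(M_j)^{a_j}e^{-\mathrm{tr}\,V_j(M_j)}\prod_{j=1}^{p-1}\det(M_j+M_{j+1})^{-n}.
\]
It was introduced by Bertola, Gekhtman and Szmigielski \cite{BGS09} for $p=2$ and by Bertola and Bothner \cite{BB} in general. Put $N=p+1$, $\nu_0=0$ and $\nu_l=a_1+\dots+a_l$. We assume throughout the condition that makes the density integrable, namely
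\begin{equation}\label{adm}
\nu_k-\nu_i>-1,\qquad 0\le i<k\le p.
\end{equation}
At the origin the $p$ spectra remain coupled as $n\to\infty$, and they give rise to the Meijer-$G$ random point field. To write down its kernel, let $Q(u)=(-1)^p\prod_{i=0}^p(u-\nu_i)$ and, for $0\le j,l\le p$,
\begin{gather}
g_l(u)=\frac{\prod_{i\le l}\Gamma(u-\nu_i)}{\prod_{i>l}\Gamma(1+\nu_i-u)},\qquad
\hat g_j(v)=\frac{\prod_{i\ge j}\Gamma(\nu_i-v)}{\prod_{i<j}\Gamma(1+v-\nu_i)},\nonumber\\
\mathcal B_{jl}(x,y)=\frac1{(2\pi\ii)^2}\iint g_l(u)\hat g_j(v)\frac{Q(u)-Q(v)}{u-v}\,x^vy^{-u}\ud v\ud u. \nonumber
\end{gather}
Both contours are loops directed upwards. The $u$-contour comes from $-\infty$ and has the poles of $g_l$ on its left, and the $v$-contour comes from $+\infty$ and has the poles of $\hat g_j$ on its right. The kernel between levels $j$ and $l$ is \cite{BB}
\begin{equation}\label{kernel}
\mathcal G_{jl}(x,y)=\frac{\mathcal B_{j,l-1}(x,y)}{(-1)^ly-(-1)^jx},\qquad x,y>0,\quad 1\le j,l\le p.
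\end{equation}
For Laguerre potentials, convergence to \eqref{kernel} was established in \cite{BGS14} for $p=2$ and in \cite{BB} for $p=3$. It was conjectured in \cite{BB} for every $p$. Our results concern the kernel itself and do not depend on that conjecture.

For $s=(s_1,\dots,s_p)\in[0,\infty)^p$ we set
\begin{equation}\label{defF}
F(s)=\lim_{\varepsilon\to0}\det\Big(I-\mathcal G\big|_{\bigoplus_jL^2(\varepsilon,s_j)}\Big).
\end{equation}
The cutoff is needed because $\mathcal G$ is singular at the origin; the limit exists by Lemma \ref{lem:cont} below. In the point field, $F(s)$ is the probability that level $j$ has no point in $(0,s_j)$ for every $j$. It is thus the joint tail of the smallest eigenvalues.

If only $s_1$ is positive, $F$ is the determinant of the scalar Meijer-$G$ kernel, which also governs products of Ginibre matrices \cite{KZ}. Its asymptotics were found in \cite{CGS,CLM1}, and the constant was evaluated by Charlier, Lenells and Mauersberger \cite{CLM2}. The joint determinant was introduced for $p=2$ in \cite{BGS14}. There the correlation between the two levels was described as difficult to quantify and was explored numerically. To our knowledge, not even the leading term of $\ln F$ has been determined when two or more of the $s_j$ are positive. We solve this problem for all $p$.

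The answer involves the unique real polynomial
\begin{equation}\label{defP}
P(w)=\prod_{i=0}^p(w-x_i),\qquad x_0\ge\dots\ge x_p,\qquad \sum_{i=0}^p x_i=0,
\end{equation}
whose critical points $c_1\ge\dots\ge c_p$ satisfy
\begin{equation}\label{critval}
P(c_j)=(-1)^js_j,\qquad j=1,\dots,p.
\end{equation}
Its existence and uniqueness are classical; see \cite{EY}. Note that $x_{j-1}=x_j$ if and only if $s_j=0$. We define
\begin{equation}\label{defPhi}
\Phi(s)=\exp\Big(-\frac N4\sum_{i=0}^px_i^2-N\sum_{i=0}^p\nu_ix_i\Big)
\prod_{0\le i<k\le p}(x_i-x_k)^{-\frac{(\nu_k-\nu_i)^2}2}\prod_{1\le j<k\le p}(c_j-c_k)^{\frac1{12}},
\end{equation}
where differences equal to zero are omitted from the products. The large parameter is
\[
\Lambda=\Lambda(s)=\min\{x_{j-1}-x_j:\ s_j>0\}.
\]

\begin{theorem}\label{th1}
Let $p\ge1$ and assume \eqref{adm}. As $\Lambda\to\infty$, we have
\begin{equation}\label{main}
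F(s)=C\,\Phi(s)\big(1+\Boh(\Lambda^{-1})\big),
\end{equation}
uniformly for $s\in(0,\infty)^p$, where
\begin{equation}\label{defC}
C=N^{-\frac{p-1}{24}}\,e^{-\frac{p(p-1)}2\zeta'(-1)}\prod_{0\le i<k\le p}\frac{G(1+\nu_k-\nu_i)}{(2\pi)^{(\nu_k-\nu_i)/2}}
\end{equation}
and $\zeta'(-1)$ is the derivative of the Riemann zeta function at $-1$.
\end{theorem}

When some levels are not observed, $P$ has multiple zeros. We then split $\{0,\dots,p\}$ into \emph{blocks} of indices with equal $x_i$. For a set $\cI$ of $n$ consecutive indices, let
\begin{align*}
C_\cI&=n^{-\frac{n-2}{24}}e^{-\frac{(n-1)(n-2)}2\zeta'(-1)}\prod_{i<k\in\cI}\frac{G(1+\nu_k-\nu_i)}{(2\pi)^{(\nu_k-\nu_i)/2}},\\
\gamma_\cI&=\frac{(n-1)(n-2)}{24}-\frac12\sum_{i<k\in\cI}(\nu_k-\nu_i)^2.
\end{align*}
Thus $C=C_{\{0,\dots,p\}}$, while $C_\cI=1$ and $\gamma_\cI=0$ if $n=1$.

\begin{theorem}\label{th2}
Assume \eqref{adm}. As $\Lambda\to\infty$, we have, uniformly for $s\in[0,\infty)^p\setminus\{0\}$,
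\begin{equation}\label{main2}
F(s)=C\,\Phi(s)\prod_{\text{\rm blocks }\cI}\frac{(|\cI|/N)^{\gamma_\cI}}{C_\cI}\;(1+o(1)).
\end{equation}
\end{theorem}

We make three comments on these results. First, the gap sizes need not be comparable. Chebyshev's inequality for monic polynomials gives $x_0-x_p\le4(\max_k s_k)^{1/N}$, and $s_j\le(x_{j-1}-x_j)^2(x_0-x_p)^{p-1}$. Hence $\Lambda\to\infty$ as soon as every positive $s_j$ is much larger than $(\max_k s_k)^{(p-1)/(p+1)}$.

Second, if all the $s_j$ equal $2r^N$, then $P$ is a Chebyshev polynomial, with $x_i=2r\cos\frac{(2i+1)\pi}{2N}$ and $c_j=2r\cos\frac{j\pi}N$. This gives the tail of the smallest eigenvalue of the whole chain. For $p=2$ and $s=2r^3$ it reads
\[
F(s,s)\sim C\,(2r)^{\frac1{12}}(\sqrt3r)^{-\frac{a_1^2+a_2^2}2}(2\sqrt3r)^{-\frac{(a_1+a_2)^2}2}e^{-\frac92r^2+3\sqrt3(a_1+a_2)r}.
\]
The ratio studied numerically in \cite{BGS14} therefore satisfies
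\[
\ln\frac{F(s,s)}{F(s,0)F(0,s)}=\frac92\big(2^{-1/3}-2^{-2/3}\big)s^{2/3}+\Boh(s^{1/3}).
\]

Third, the case $s=(s_1,0,\dots,0)$ of \eqref{main2} is the theorem of \cite{CLM2}. We use it as an input and do not reprove it. The constant can be checked independently for $p=3$ and $(\nu_1,\nu_2,\nu_3)=(-\frac12,\frac\alpha2,\frac{\alpha-1}2)$. The second level is then a Bessel process in the variable $4\sqrt x$, and the duplication formula for $G$ reduces \eqref{main2} with $s=(0,s_2,0)$ to \eqref{bessel}.

In Section \ref{sec:prel} we connect $F$ with a Riemann-Hilbert (RH) problem of size $N$, using the theory of integrable operators \cite{IIKS,DIZ} and the Meijer-$G$ model of \cite{BB}. Section \ref{sec:surface} introduces auxiliary functions on the Riemann surface $z=-P(w)$. Surfaces of this type with cubic $P$, together with Bessel parametrices at the branch points, were used for the Pearcey and hard edge Pearcey determinants in \cite{DXZ,YZ}, and we follow that scheme. The Deift-Zhou analysis \cite{DZ} is carried out in Section \ref{sec:asy}. Its last step is performed for a scalar function of $w$; for other scalar RH problems on a uniformizing plane, see \cite{CR,WZ}. This step avoids conjugating the errors by the global parametrix, which is the source of the matching difficulties discussed in \cite{Molag}. The estimates are then uniform as the surface degenerates. In Section \ref{sec:proof} this uniformity allows us to remove one level from the chain and to find $C$ by induction on $p$.

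\paragraph{Notations}
\begin{itemize}
\item Rows and columns of $N\times N$ matrices are numbered from $0$ to $p$, and $E_{kl}$ are the matrix units. Powers and logarithms are principal unless stated otherwise.
\item We write $\xi_j=(-1)^{j-1}z$ and $z_j=(-1)^{j-1}s_j$. The interval $\Sigma_j(\alpha,\beta)=\{\alpha<\xi_j<\beta\}$ is oriented away from the origin, so its $+$ side is $\Im\xi_j>0$. We put $\Sigma_j=\Sigma_j(0,\infty)$.
\item In Sections \ref{sec:surface}--\ref{sec:proof}, the constant $c>0$ and the constants in $\lesssim$ and $\asymp$ do not depend on $s$.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{An RH characterization of the kernel}
With $\theta=\eta\frac{\mathrm d}{\mathrm d\eta}$, define
\begin{equation}\label{defPsi}
\varphi_l(\eta)=\frac1{2\pi\ii}\int g_l(u)\eta^{-u}\ud u,\qquad
\Psi(z)_{kl}=\xi_{l+1}^{\nu_l}\,(\theta^k\varphi_l)(\xi_{l+1}),\qquad 0\le k,l\le p.
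\end{equation}

\begin{rhp}\label{rhpX}
Given $s\in[0,\infty)^p$, find an $N\times N$ matrix $X$ with the following properties.
\begin{itemize}
\item[\rm(a)] $X$ is analytic off the closures of the rays $\Sigma_j(s_j,\infty)$, $j=1,\dots,p$.
\item[\rm(b)] On these rays, $X_+=X_-\big(I+2\pi\ii\sum_j|z|^{a_j}E_{j-1,j}\big)$, where the sum runs over all $j$ with $z\in\Sigma_j(s_j,\infty)$.
\item[\rm(c)] $X(z)\Psi(z)^{-1}$ has an invertible limit as $z\to\infty$.
\item[\rm(d)] $X(z)=\Boh(|z|^{-\beta})$ as $z\to0$, for some $\beta<1$.
\item[\rm(e)] $X(z)=\Boh(\ln|z-z_j|)$ as $z\to z_j$, whenever $s_j>0$.
\end{itemize}
\end{rhp}

\begin{lemma}\label{lem:Psi}
The matrix $\Psi$ solves RH problem \ref{rhpX} with $s=0$, and $\det\Psi$ is a nonzero constant. Moreover, with primes referring to the point $z'$,
\begin{equation}\label{inverse}
\big(\Psi(z)^{-1}\Psi(z')\big)_{jl}=(-1)^j\xi_j^{-\nu_j}\,\mathcal B_{jl}(\xi_j,\xi'_{l+1})\,(\xi'_{l+1})^{\nu_l}.
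\end{equation}
\end{lemma}
\begin{proof}
The function $\varphi_0$ is entire. Since $g_l/g_{l-1}=\pi/\sin\pi(u-\nu_l)$, we have
\begin{equation}\label{rot}
2\pi\ii\,\varphi_{l-1}(\eta)=e^{-\pi\ii\nu_l}\varphi_l(e^{-\pi\ii}\eta)-e^{\pi\ii\nu_l}\varphi_l(e^{\pi\ii}\eta),
\end{equation}
which gives (a) and (b). The residue series and \eqref{adm} give (d).

Expand $(Q(u)-Q(v))/(u-v)$ in powers of $-u$. The right side of \eqref{inverse} then becomes the product of a row vector depending on $j$ and $z$ with column $l$ of $\Psi(z')$. It therefore suffices to show that it equals $\delta_{jl}$ when $z'=z$.

We have $Q(u)g_l(u)=(-1)^lg_l(u+1)$ and $Q(v)\hat g_j(v)=(-1)^{j-1}\hat g_j(v-1)$. These relations show that $\mathcal B_{jl}(\xi_j,\xi_{l+1})$ is constant in each half-plane. By continuity we may assume that no two $\nu_i$ differ by an integer. The constant is then the $z^0$ term of the residue series, namely
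\[
-\sum_{i=j}^l\Res_{u=\nu_i}g_l(u)\hat g_j(u)Q(u)\,\xi_j^u\xi_{l+1}^{-u}.
\]
The sum is empty if $j>l$. If $j\le l$, then
\[
g_l\hat g_jQ=(-1)^l\prod_{i=j}^l\frac{-\pi}{\sin\pi(u-\nu_i)}.
\]
For $j=l$ this gives the claim. For $j<l$, the factor $\xi_j^u\xi_{l+1}^{-u}$ equals $1$ if $l-j$ is odd and $e^{\pm\pi\ii u}$ otherwise. The function under the residue is thus $1$-periodic and decays as $\Im u\to\pm\infty$, so the sum vanishes.

Finally, all the $\varphi_l(\xi_{l+1})$ solve $Q(-\theta)\varphi=z\varphi$. Abel's formula and (b) show that $\det\Psi$ is constant.
\end{proof}

For a matrix function $X$, consider the kernel
\begin{equation}\label{KX}
K[X](z,z')=|z|^{a_j}\frac{\big(X(z)^{-1}X(z')\big)_{j,l-1}}{z'-z},\qquad z\in\Sigma_j,\quad z'\in\Sigma_l,
\end{equation}
on the disjoint union of the $\Sigma_j$, with the oriented measure $\mathrm dz$. If $X$ solves RH problem \ref{rhpX}, then column $j-1$ of $X$ and row $j$ of $X^{-1}$ are analytic on $\Sigma_j$. Hence $K[X]$ is smooth away from the origin. By \eqref{inverse}, $K[\Psi]$ corresponds to $x^{-\nu_{j-1}}\mathcal G_{jl}(x,y)y^{\nu_{l-1}}$ with the measure $\mathrm dx$. It therefore has the same determinants as $\mathcal G$.

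\subsection{Removal of the cutoff}
For $r\in[0,\infty)^p$ and $1\le k\le l\le p$, introduce the measures
\[
\mathrm d\pi_{kl}=\frac{\prod_{i=k}^l|t_i|^{a_i}\ud t_i}{\prod_{i=k}^{l-1}(t_i-t_{i+1})},\qquad t_i\in\Sigma_i(0,r_i).
\]
Integrating out $t_k,\dots,t_{l-1}$ in turn leaves a density of order $|t_l|^{\min_{i<l}(\nu_l-\nu_i)}$, up to logarithms. By \eqref{adm}, these measures have finite total variation. Let $\sC_r$ be the upper triangular matrix with unit diagonal and entries
\[
\sC_r(z)_{kl}=\int\frac{\mathrm d\pi_{k+1,l}}{t_l-z},\qquad k<l.
\]
It has the jumps (b) on the intervals $\Sigma_j(0,r_j)$, and it satisfies (d). For $k<l$ we also have
\begin{equation}\label{chain}
\big(\sC_r(z)^{-1}\big)_{kl}=\int\frac{\mathrm d\pi_{k+1,l}}{z-t_{k+1}},\qquad
\frac{\big(\sC_r(z)^{-1}\sC_r(z')\big)_{kl}}{z-z'}=\int\frac{\mathrm d\pi_{k+1,l}}{(z-t_{k+1})(t_l-z')}.
\end{equation}
Both formulas follow from the telescoping identity $z-z'=(z-t_{k+1})+(t_{k+1}-t_{k+2})+\dots+(t_l-z')$.

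Let $X$ solve RH problem \ref{rhpX}, and choose $r_j>0$ exactly for those $j$ with $s_j=0$. Then
\begin{equation}\label{local}
X=A\,\sC_r,\qquad A\text{ analytic and invertible near }0.
\end{equation}
Indeed, $A=X\sC_r^{-1}$ has no jumps near $0$. Its columns satisfy $A_l=X_l-\sum_{k<l}A_k(\sC_r)_{kl}$, so by (d) and induction their singularities at $0$ are removable. Also, $\det X$ is entire, and it is a nonzero constant by (c).

\begin{lemma}\label{lem:cont}
Let $0\le t_j\le r_j$, and let $\mathsf a(z,z')$ be a matrix function analytic for $|z|,|z'|<\varrho$, where $\varrho>\max t_j$. For $\varepsilon\in(0,\infty)^p$, consider the Fredholm determinant on $\bigsqcup_j\Sigma_j(\varepsilon_j,t_j)$ of the kernel
\begin{equation}\label{genker}
|z|^{a_j}\Big(\sC_r(z)^{-1}\Big(\frac I{z'-z}+\mathsf a(z,z')\Big)\sC_r(z')\Big)_{j,l-1}.
\end{equation}
It extends to $\varepsilon\in[0,\infty)^p$ as a jointly continuous function of $(\mathsf a,r,\varepsilon,t)$, where $\mathsf a$ carries the topology of locally uniform convergence. It equals $1$ when $t=0$.
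\end{lemma}
\begin{proof}
Let $K_0$ be the kernel with $\mathsf a=0$. It vanishes unless $j<l$, so it is nilpotent and $\det(I-K_0)=1$. Fix $\varrho'\in(\max t_j,\varrho)$ and write $\mathsf a=\sum\mathsf a_{mn}(z/\varrho')^m(z'/\varrho')^n$, where $\sum\|\mathsf a_{mn}\|<\infty$.

Factor out $I-K_0$ and use $\det(I-UV)=\det(I-VU)$. The determinant becomes $\det(I-(\mathsf a_{mn})(\mathsf M_{nm}))$ on $\ell^2\otimes\mathbb C^N$. Here $\mathsf M_{nm}$ is obtained by applying $(I-K_0)^{-1}$ to the rows $(z/\varrho')^m|z|^{a_j}(\sC_r(z)^{-1})_{j,\cdot}$ and pairing the result with the columns $(z'/\varrho')^n\sC_r(z')_{\cdot,l-1}$.

By \eqref{chain}, each entry of $\mathsf M_{nm}$ is a finite sum of integrals of $(z'/\varrho')^n(z/\varrho')^m$ against the measures $\pi_{kl}$, with $z$, $z'$ and possibly other variables restricted to the intervals $\Sigma_j(\varepsilon_j,t_j)$. These integrals are $\Boh((\max t_j/\varrho')^{m+n})$. By dominated convergence they are continuous in $(r,\varepsilon,t)$, also at $\varepsilon_j=0$, and the lemma follows.
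\end{proof}

By \eqref{local}, $K[\Psi]$ has the form \eqref{genker} on any bounded disc, with $\mathsf a=(A(z)^{-1}A(z')-I)/(z'-z)$. Thus the limit \eqref{defF} exists, and the cutoffs on different levels may be removed in any order.

\subsection{Differential identities}
\begin{proposition}\label{prop:diff}
Suppose that RH problem \ref{rhpX} has a solution $X$ for some $s$. Then $F(s)\ne0$, and whenever $s_j'\ge s_j$ for all $j$,
\begin{equation}\label{product}
F(s')=F(s)\lim_{\varepsilon'\to0}\det\Big(I-K[X]\big|_{\bigsqcup_j\Sigma_j(\max(\varepsilon',s_j),s'_j)}\Big).
\end{equation}
On any open subset of $(0,\infty)^p$ where the problem is solvable, $F$ is smooth and
\begin{equation}\label{diffid}
\partial_{s_j}\ln F=-s_j^{a_j}\big(X^{-1}\partial_{\xi_j}X\big)_{j,j-1}(z_j).
\end{equation}
\end{proposition}
\begin{proof}
Write $X=A\sC_r$ as in \eqref{local}, and let $r^\varepsilon$ be obtained from $r$ by replacing its zero entries by $\varepsilon$. Near a small fixed circle around $0$, the matrix $\sC_{r^\varepsilon}\sC_r^{-1}-I$ is analytic and bounded by $o(1)|\Im z|^{-2}$ as $\varepsilon\to0$. It therefore tends to $0$ uniformly on the circle. By small norm theory there is $R_\varepsilon\to I$ such that the function $X_\varepsilon$, equal to $R_\varepsilon X$ outside the circle and to $R_\varepsilon A\sC_{r^\varepsilon}$ inside, has no jump on the circle.

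The function $X_\varepsilon$ has the jumps of $\Psi$, except that those on $\Sigma_j(\varepsilon,s_j)$ are absent. Up to a constant factor, $X_\varepsilon\Psi^{-1}$ is thus the solution of the RH problem attached to the integrable kernel $K[\Psi]$ on $\mathsf J=\bigsqcup_j\Sigma_j(\varepsilon,s_j)$. By the theory of such kernels \cite{IIKS,DIZ} (see \cite{HI} for the matrix case), the determinant $F_\varepsilon(s)$ on $\mathsf J$ is nonzero. Furthermore, with $K=K[\Psi]$,
\[
K+K\chi_{\mathsf J}(I-\chi_{\mathsf J}K\chi_{\mathsf J})^{-1}\chi_{\mathsf J}K=K[X_\varepsilon].
\]
By the Schur complement formula, adding a set $\mathsf J'$ to $\mathsf J$ multiplies the determinant by $\det(I-K[X_\varepsilon]|_{\mathsf J'})$.

First add the intervals $\Sigma_j(0,\varepsilon)$ with $s_j>0$. By Lemma \ref{lem:cont} the factor tends to $1$ as $\varepsilon\to0$, so $F(s)\neq0$. Next add instead the intervals in \eqref{product}. Letting $\varepsilon\to0$ and then $\varepsilon'\to0$ proves \eqref{product}.

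If all $s_j$ are positive, the determinant in \eqref{product} is that of a smooth kernel on compact intervals. It is smooth in $s'$, and its right derivative at $s'=s$ gives \eqref{diffid}.
\end{proof}

\section{Auxiliary functions on a Riemann surface}\label{sec:surface}

\subsection{The polynomial $P$}
The map from the zeros \eqref{defP} to $s$ is a continuous bijection, and it is proper by Chebyshev's inequality. It is therefore a homeomorphism. Multiplying $s$ by $\tau$ multiplies all the $x_i$ and $c_j$ by $\tau^{1/N}$.

For $s_j>0$ put $\rho_j=(2s_j/|P''(c_j)|)^{1/2}$. Then
\begin{equation}\label{rho}
\sum_i\frac1{c_j-x_i}=0,\qquad \frac2{\rho_j^2}=\sum_i\frac1{(c_j-x_i)^2}.
\end{equation}
The first identity shows that $c_j$ is at distance at least $(x_{j-1}-x_j)/N$ from every zero. Hence $\rho_j\asymp x_{j-1}-x_j$. We shall use the notation
\[
\cD_j=-|P''(c_j)|\,\partial_{s_j}=-\frac{2s_j}{\rho_j^2}\partial_{s_j},\qquad
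b_j=N-\sum_i\frac{\nu_i}{c_j-x_i},\qquad \sigma_{j,m}=\sum_{k\ne j}\frac1{(c_j-c_k)^m}.
\]

\begin{lemma}\label{lem:var}
If $s_j>0$, then
\begin{equation}\label{loewner}
\cD_jx_i=\frac1{c_j-x_i},\qquad \cD_jc_k=\frac1{c_j-c_k}\quad(k\ne j),\qquad \cD_j\Big(-\frac N4\sum_ix_i^2\Big)=\frac{N^2}2.
\end{equation}
If all the entries of $s$ are positive, then
\begin{equation}\label{DPhi}
\cD_j\ln\Phi=\frac{b_j^2}2-\frac{\sigma_{j,1}^2+3\sigma_{j,2}}{24}.
\end{equation}
\end{lemma}
\begin{proof}
Let all the entries of $s$ be positive. A variation of $P$ has degree at most $p-1$, so it is determined by its values at the $c_k$, which are the variations of the critical values. Thus $P$ depends smoothly on $s$, and $\cD_jP=P'(w)/(w-c_j)$. This gives the first two formulas in \eqref{loewner}, and the third follows from \eqref{rho}. In integrated form they extend by continuity to the case where other entries of $s$ vanish.

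Put $t_i=1/(c_j-x_i)$. Then $\cD_j\ln(x_i-x_k)=t_it_k$ and $\sum t_i=0$. The exponential and the first product in \eqref{defPhi} therefore contribute
\[
\frac{N^2}2-N\sum\nu_it_i+\frac12\Big(\sum\nu_it_i\Big)^2=\frac{b_j^2}2.
\]
Since $\sum c_k=0$, we have $\cD_jc_j=-\sigma_{j,1}$. In $\cD_j\sum_{k<l}\ln(c_k-c_l)$, the pairs not containing $j$ give $(\sigma_{j,1}^2-\sigma_{j,2})/2$, and the others give $-\sigma_{j,1}^2-\sigma_{j,2}$. This proves \eqref{DPhi}.
\end{proof}

\subsection{The $w$-functions}
In the upper half-plane, $\ln P=\sum\ln(w-x_i)$ is a conformal map onto the strip $0<\Im<N\pi$ with the slits $(-\infty,\ln s_j]+\pi\ii j$ removed \cite{EY}. For non-real $z$, let $w_l(z)$ be the root of $P(w)=-z$ with $\pi l<|\arg P|<\pi(l+1)$, where $\arg P=\sum\arg(w-x_i)$. We refer to $l=0,\dots,p$ as the sheet number.

The function $w_l$ continues analytically across the real line away from the closures of $\Sigma_l(s_l,\infty)$ and $\Sigma_{l+1}(s_{l+1},\infty)$, and
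\[
w_{j-1,\pm}=w_{j,\mp}\quad\text{on }\Sigma_j(s_j,\infty).
\]
The sign of $\Im w_j$ is that of $\Im\xi_j$, and $\Im w_{j-1}$ has the opposite sign. On a vertical line, $|P|$ is strictly increasing in $|\Im w|$. Hence two distinct roots with the same real part are complex conjugates. Comparing with large $z$, we obtain $\Re w_0>\dots>\Re w_p$ for non-real $z$.

If $s_j>0$, put $t=(1-\xi_j/s_j)^{1/2}$. Then $w_{j-1}=\omega_j(t)$ and $w_j=\omega_j(-t)$, where $\omega_j$ is univalent in $|t|<1$, with $\omega_j(0)=c_j$ and $\omega_j'(0)=\rho_j$. The function $\omega_j$ omits the zeros and the other critical points of $P$. By Koebe's theorem, these points are at distance at least $\rho_j/4$ from $c_j$.

\subsection{The $\lambda$-functions}
With $w=w_l(z)$, define
\begin{align}
e_l(z)&=(2\pi\ii)^le^{Nw}\prod_{i<l}(x_i-w)^{\nu_l-\nu_i}\prod_{i>l}(w-x_i)^{\nu_l-\nu_i},\label{defe}\\
m_l(z)&=(-\ii)^lN^{-1/2}\prod_{k\le l}(c_k-w)^{-1/2}\prod_{k>l}(w-c_k)^{-1/2}.\label{defm}
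\end{align}
These functions are analytic wherever $w_l$ is, and $m_l^2=1/P'(w_l)$. For $j=1,\dots,p$, let
\[
\lambda_j(w)=Nw-\sum_{i<j}\nu_i\ln(x_i-w)-\sum_{i\ge j}\nu_i\ln(w-x_i).
\]
Then $e_l=(2\pi\ii)^l\xi_j^{\nu_l}e^{\lambda_j(w_l)}$ for $l\in\{j-1,j\}$. On $\Sigma_j(s_j,\infty)$ we consequently have
\begin{equation}\label{emjump}
e_{j,\pm}=2\pi\ii\,\xi_j^{a_j}e_{j-1,\mp},\qquad m_{j,+}=m_{j-1,-},\qquad m_{j,-}=-m_{j-1,+}.
\end{equation}
We also set
\[
\zeta_j(z)=\tfrac12\big(\lambda_j(w_{j-1})-\lambda_j(w_j)\big),\qquad
q_j=e^{-2\zeta_j}=\frac{e_j}{2\pi\ii\,\xi_j^{a_j}e_{j-1}}.
\]
If $s_j>0$, Koebe's distortion theorem gives
\begin{equation}\label{zetaloc}
\zeta_j=\tfrac N2(w_{j-1}-w_j)+\Boh(t)=N\rho_jt\big(1+\Boh(t^2)+\Boh(\rho_j^{-1})\big)
\end{equation}
for $|t|$ below a fixed constant. We fix $\delta>0$ so small that, for large $\Lambda$, $\zeta_j$ is an odd univalent function of $t$ on $|t|\le2\sqrt\delta$ with $|\arg(\zeta_j/t)|<\pi/16$. It is real for real $t$.

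The next estimate is uniform over all degenerations of $P$.

\begin{lemma}\label{lem:lens}
Let $\arg(\xi_j-s_j)=\pm\pi/4$ and $|\xi_j-s_j|\ge\delta s_j$, and put $R=|w_{j-1}-c_j|+|w_j-c_j|$. Then $|q_j|\lesssim e^{-cR}$. If $s_j>0$, then also $R\gtrsim\rho_j$.
\end{lemma}
\begin{proof}
The last statement is Koebe's theorem. We claim that the three numbers $\Re(w_{j-1}-w_j)$, $|\Im w_{j-1}|$ and $|\Im w_j|$ are $\gtrsim R$. This implies $|w_{j-1}-x_i|\asymp|w_j-x_i|$ for all $i$, and hence the bound on $q_j$.

Suppose that the claim fails along a sequence of pairs $(P,z)$. Choose $\mu>0$ such that the coefficient vector of $(-1)^j\mu P(c_j+Rw)$ has norm $1$. Along a subsequence, these polynomials converge to a real polynomial $P_\infty\neq0$ without non-real zeros. The rescaled roots converge to points $w$ and $w'$ in opposite closed half-planes, with
\[
P_\infty(w)=P_\infty(w')=\lim\mu\xi_j.
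\]
Either one of the two points is real, or $\Re w=\Re w'$. In the latter case $w'=\bar w$ unless $P_\infty$ is constant. In every case $\lim\mu\xi_j$ is real. Since $|\Im\xi_j|\gtrsim|\xi_j|$, it follows that $\mu\xi_j\to0$.

The segment from $s_j$ to $\xi_j$ lifts to arcs joining $c_j$ to $w_{j-1}$ and to $w_j$, and $|P|\le|\xi_j|$ on these arcs. One of them has diameter at least $R/2$. Thus $P_\infty$ vanishes on a nondegenerate continuum, a contradiction.
\end{proof}

\section{Asymptotic analysis of the RH problem for $X$}\label{sec:asy}
Throughout this section, $s\in[0,\infty)^p\setminus\{0\}$ and $\Lambda$ is large, unless stated otherwise.

\subsection{First transformation: $X\to S$}
Let $L_j=I\mp q_jE_{j,j-1}$ in the sectors $0<\pm\arg(\xi_j-s_j)<\pi/4$, and let $L_j=I$ elsewhere. Sectors overlap only when their indices have the same parity, and then the matrices commute. With $L=\prod_jL_j$, we put
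\[
S=X\diag(e_l)^{-1}L.
\]
By \eqref{emjump}, the jump of $X\diag(e_l)^{-1}$ on $\Sigma_j(s_j,\infty)$, in rows and columns $j-1$ and $j$, is
\[
\begin{pmatrix}q_{j,+}&1\\0&q_{j,-}\end{pmatrix}
=\begin{pmatrix}1&0\\q_{j,-}&1\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&0\\q_{j,+}&1\end{pmatrix}.
\]
Hence the jump of $S$ on this ray is the middle factor. Its other jumps lie on the rays $\arg(\xi_j-s_j)=\pm\pi/4$ and are controlled by Lemma \ref{lem:lens}.

\subsection{Global parametrix}
For a scalar function $v$ of $w$, define the row vector
\[
V[v](z)=\big(m_l(z)\,v(w_l(z))\big)_{l=0}^p.
\]
If $v$ is analytic, then by \eqref{emjump} $V[v]$ has the same jumps as $S$ on the real line. The global parametrix $\mathcal N$ is the matrix with rows $V[w^k]$, $k=0,\dots,p$. It is a special case of the construction in \cite{Kor}. Its determinant is a nonzero constant.

\begin{lemma}\label{lem:inf}
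Let $e_l$, $L$ and $\mathcal N$ be formed with $s=0$. Then, uniformly as $z\to\infty$,
\[
\Psi\diag(e_l)^{-1}L=(2\pi)^{-p/2}\mathcal N\big(I+\Boh(z^{-1/N})\big).
\]
\end{lemma}
\begin{proof}
By \cite[\S5.7, Theorem 5]{Luke}, with $y=\eta^{1/N}$,
\[
\varphi_p(\eta)=(2\pi)^{p/2}N^{-1/2}y^{-p/2-\sum\nu_i}e^{-Ny}\big(1+\Boh(y^{-1})\big)
\]
in closed subsectors of $|\arg\eta|<(N+1)\pi$. This expansion may be differentiated.

By \eqref{rot}, $\varphi_l(\eta)$ is a linear combination of the functions $\varphi_p(e^{\pi\ii k}\eta)$ with $k=l-p,l-p+2,\dots,p-l$. The last of these has coefficient $(-2\pi\ii)^{l-p}e^{\pi\ii(\nu_{l+1}+\dots+\nu_p)}$. Let $\eta=\xi_{l+1}$ with $0\le\arg\eta\le\pi$. The last term dominates all the others exponentially, except for the term $k=l-p$ near $\arg\eta=0$ when $l<p$. By \eqref{rot}, multiplication by $L$ removes that term in the sector $0<\arg\eta<\pi/4$.

Now $w_l=-(e^{\pi\ii(p-l)}\eta)^{1/N}$. Comparison with \eqref{defe} and \eqref{defm} shows that the dominant term in row $k$ is $(2\pi)^{-p/2}e_lm_lw_l^k(1+\Boh(1/w_l))$. The case $\Im\eta<0$ follows by conjugation.
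\end{proof}

\subsection{Local parametrix near $z=z_j$}
Let $s_j>0$ and $U_j=\{|\xi_j-s_j|<\delta s_j\}$. In $U_j$ we put
\[
\mathsf P^{(j)}=B(\zeta_j)L_j,
\]
where the Bessel matrix $B$ of Appendix \ref{app} acts on the indices $j-1$ and $j$. By \eqref{zetaloc} and \eqref{Basy}, on $\partial U_j$ we have $|\zeta_j|\asymp\rho_j$ and
\begin{equation}\label{matchj}
\mathsf P^{(j)}=I+\frac1{8\zeta_j}\begin{pmatrix}-1&2\ii\\2\ii&1\end{pmatrix}+\Boh(\rho_j^{-2}).
\end{equation}

We use $\zeta=\zeta_j$ as a coordinate near $c_j$, writing $w_{j-1}=W(\zeta)$ and $w_j=W(-\zeta)$. Then
\begin{equation}\label{W}
W'(0)=\frac1{b_j},\qquad \zeta^2=\frac{2b_j^2}{|P''(c_j)|}(s_j-\xi_j)+\cdots.
\end{equation}
By \eqref{defm}, $m_{j-1}=\zeta^{-1/2}M(\zeta)$ and $m_j=-\ii\zeta^{-1/2}M(-\zeta)$ with $M$ analytic. Since $M^2=\zeta/P'(W)$ and $P\circ W$ is even, $M$ is the product of $W'(\zeta)^{1/2}$ and an even function without zeros.

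Given $v$, put
\[
u(\zeta)=M(\zeta)v(W(\zeta)),\qquad u^\pm=u(\zeta)\pm u(-\zeta),\qquad \chi=e_{j-1}e^{-\zeta}.
\]
The function $\chi$ is analytic and nonzero in $U_j$. Entries $j-1$ and $j$ of the row $\mathbf y=V[v]B(\zeta)\diag(e_l)$ are
\begin{equation}\label{yloc}
\mathbf y_{j-1}=\sqrt{\pi/2}\,\chi\big(u^+I_0(\zeta)+u^-I_1(\zeta)\big),\qquad
\mathbf y_j=\sqrt{2\pi}\,\xi_j^{a_j}\chi\big(u^+K_0(\zeta)-u^-K_1(\zeta)\big).
\end{equation}
If $v$ is analytic, the series for the Bessel functions show that $\mathbf y_{j-1}$ and $\mathbf y_j+\xi_j^{a_j}\mathbf y_{j-1}\ln(s_j-\xi_j)$ are analytic in $U_j$. These are exactly conditions (b) and (e) for the two entries.

\subsection{Local parametrices near $z=0$}\label{sec:origin}
Let $\cI=\{k,\dots,k+n-1\}$ be a block with $n\ge2$. Denote its common zero by $x_\cI$, and let $d\ge\Lambda$ be the distance from $x_\cI$ to the other zeros. Write $P(w)=(w-x_\cI)^nP_\cI(w)$ and put
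\begin{equation}\label{hat}
\hat w=\frac Nn(w-x_\cI)\Big(\frac{P_\cI(w)}{P_\cI(x_\cI)}\Big)^{1/n},\qquad
\kappa=\frac{(N/n)^n}{|P_\cI(x_\cI)|},\qquad \hat z=-\hat w^n=(-1)^k\kappa z.
\end{equation}
The map $w\mapsto\hat w$ is conformal for $|w-x_\cI|<cd$, and $N(w-x_\cI)=n\hat w+\Boh(\hat w^2/d)$.

Hats will refer to the chain of length $n-1$ with exponents $a_{k+1},\dots,a_{k+n-1}$. In this subsection its gap sizes are zero, so that sheet $l\in\cI$ corresponds to $\hat w_{l-k}(\hat z)$.

Let $U_\cI=\{|\hat z|<d^{n/3}\}$. Evaluating $P$ at $x_\cI\pm d/2$ shows that $s_k$ and $s_{k+n}$, when these levels exist, are $\gtrsim d^n/\kappa$. Hence $U_\cI$ does not meet the discs and sectors of the levels $k$ and $k+n$.

Let $\mathcal V=(\hat w_l^{\,i})_{i,l=0}^{n-1}$ and $\mathsf K=\diag(\kappa^{-\nu_l})_{l\in\cI}$. In $U_\cI$, acting on the indices in $\cI$, we put
\[
\mathsf P^{(\cI)}=\mathrm{const}\cdot\diag(m_l)^{-1}\mathcal V^{-1}\hat\Psi(\hat z)\mathsf K\diag(e_l)^{-1}L.
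\]
On $\partial U_\cI$ we have $|\hat w|=d^{1/3}$. By \eqref{defe}, \eqref{defm} and \eqref{hat}, each of the two ratios
\[
\hat m_{l-k}/m_l\qquad\text{and}\qquad \kappa^{-\nu_l}\hat e_{l-k}/e_l
\]
equals a constant independent of $l\in\cI$, multiplied by $1+\Boh(d^{-1/3})$. Moreover $\mathsf K\diag(e_l)^{-1}L\diag(e_l)\mathsf K^{-1}=\diag(\hat e_l)^{-1}\hat L\diag(\hat e_l)$. By Lemma \ref{lem:inf}, the scalar constant can therefore be chosen so that
\begin{equation}\label{matchI}
\mathsf P^{(\cI)}=I+\Boh(d^{-1/3})\quad\text{on }\partial U_\cI.
\end{equation}

A function $v$ analytic in $|\hat w|<d^{1/3}$ has a unique representation $v=\sum_{i<n}\alpha_i(\hat z)\hat w^i$ with analytic $\alpha_i$. The entries of $V[v]\mathsf P^{(\cI)}L^{-1}\diag(e_l)$ with indices in $\cI$ then form the row
\begin{equation}\label{rowI}
\mathrm{const}\cdot(\alpha_0,\dots,\alpha_{n-1})\hat\Psi(\hat z)\mathsf K,
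\end{equation}
which satisfies (b) and (d).

\subsection{Final transformation}
Extend each local parametrix by $I$ outside its disc, and let $\mathsf P$ be their product. Wherever two discs overlap, or a disc meets a sector of a level that does not belong to it, the corresponding matrices act on disjoint sets of indices. We look for the rows of $X$ in the form
\begin{equation}\label{Xv}
X[v]=V[v]\,\mathsf P\,L^{-1}\diag(e_l).
\end{equation}
The function $v$ is to be analytic off a contour $\Xi$ in the $w$-plane, which consists of:
\begin{itemize}
\item the closed curves $\omega_j(\{|t|=\sqrt\delta\})$ for $s_j>0$, and the closed curves $|\hat w|=d^{1/3}$ for the blocks with $n\ge2$, all oriented counterclockwise;
\item the images under $w_{j-1}$ and $w_j$ of those parts of the rays $\arg(\xi_j-s_j)=\pm\pi/4$ that lie outside the disc of level $j$.
\end{itemize}
By the previous subsections, $X[v]$ satisfies (a), (b), (d) and (e) provided that it has no jump on the circles and rays. On each group of sheets concerned, this condition reads $V[v]_+=V[v]_-(I+\Delta)$. Here $I+\Delta$ is the inverse of the local parametrix on a circle, and it is the jump of $S$ on a ray. We arrive at the following problem, with $v^0$ a given rational function without poles on $\Xi$.

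\begin{rhp}\label{rhpv}
\hfill
\begin{itemize}
\item[\rm(a)] $v-v^0$ is analytic and bounded in $\mathbb C\setminus\Xi$.
\item[\rm(b)] $v_+=v_-+\cJ v_-$ on $\Xi$, where $(\cJ f)(w_l)=\sum_{l'}f(w_{l'})\,m_{l'}\,\Delta_{l'l}/m_l$.
\item[\rm(c)] $v(w)-v^0(w)=\Boh(w^{-1})$ as $w\to\infty$.
\end{itemize}
\end{rhp}

For $w\in\Xi$, let $\mathfrak d(w)$ be the norm of the corresponding matrix $\Delta$. By \eqref{matchj}, \eqref{matchI} and Lemma \ref{lem:lens}, $\mathfrak d$ is $\Boh(\rho_j^{-1})$ or $\Boh(d^{-1/3})$ on the closed curves and $\Boh(e^{-cR})$ on the arcs. In particular, $\sup\mathfrak d=\Boh(\Lambda^{-1/3})$. Norms below are taken in $L^2(\Xi)$.

\begin{proposition}\label{prop:small}
There is $\Lambda_0$ such that the following holds for $\Lambda>\Lambda_0$. RH problem \ref{rhpv} has a unique solution, and
\begin{equation}\label{sol}
v=v^0+\mathcal Cg,\qquad g=\cJ v^0+\cJ\mathcal C_-g,\qquad\|g\|\lesssim\|\mathfrak dv^0\|,
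\end{equation}
where $\mathcal C$ is the Cauchy transform on $\Xi$. If $v_k$ is the solution for $v^0=w^k$, then the matrix with rows $X[v_k]$, $k=0,\dots,p$, solves RH problem \ref{rhpX}.
\end{proposition}
\begin{proof}
Since $|m_l|^2|\mathrm dz|=|\mathrm dw_l|$, the map $f\mapsto V[f]$ preserves $L^2$ norms. Hence $\|\cJ f\|\le\|\mathfrak df\|$, and the same holds for the transpose of $\cJ$.

The set $\Xi\cup\mathbb R$ is connected. It lies in a bounded number of real algebraic curves of degree at most $2N$, namely $\mathbb R$ and preimages of lines and circles under $P$. By Crofton's formula, its length in any disc of radius $r$ is $\lesssim r$. David's theorem \cite{David} bounds the Cauchy operator on such a set in terms of this constant alone. Thus $\|\mathcal C_-\|\lesssim1$ uniformly in $s$, and the equation in \eqref{sol} is uniquely solvable by a Neumann series.

The jumps are piecewise analytic, they are removed locally by \eqref{Xv}, and they decay exponentially along the arcs. The usual continuation and contour deformation arguments therefore give the boundedness in (a) and the uniformity in (c).

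It remains to check condition (c) of RH problem \ref{rhpX}. Mark by a superscript $0$ the objects formed with $s=0$. Since $\sum x_i=0$, we have $w_l-w_l^0\to0$, and so $e_l/e_l^0\to1$ as $z\to\infty$. By Lemma \ref{lem:inf},
\[
X\Psi^{-1}=(2\pi)^{p/2}\mathcal N(I+o(1))L^{-1}\diag(e_l/e_l^0)L^0(I+o(1))(\mathcal N^0)^{-1}.
\]
The matrices $L$ and $L^0$ are bounded at infinity. The right side is therefore $\Boh(|z|^{p/N})$, and its determinant has a nonzero limit. The left side is analytic for large $|z|$, and $p/N<1$. Hence it has an invertible limit.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{sec:proof}

\subsection{Asymptotics up to a constant}
\begin{proposition}\label{prop:der}
For $s\in(0,\infty)^p$ with $\Lambda>\Lambda_0$, we have $s_j\partial_{s_j}\ln(F/\Phi)=\Boh(\Lambda^{-1})$.
\end{proposition}
\begin{proof}
We first express the derivative through RH problem \ref{rhpv}. Let $\mathbf h(z)$ be row $j$ of $X(z)^{-1}$, and consider
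\[
\mathbf y(z)=\frac{\mathbf h(z_j)X(z)}{\xi_j-s_j}.
\]
Since $\mathbf h$ is analytic at $z_j$, near this point $\mathbf y$ is an analytic combination of the rows of $X$, plus $1/(\xi_j-s_j)$ in entry $j$. By \eqref{diffid}, $\partial_{s_j}\ln F=-s_j^{a_j}\mathbf y_{j-1}(z_j)$.

We have $\mathbf y=X[v]$, where $v$ is a linear combination of the $v_k$ divided by $(-1)^jP(w)-s_j$. Thus $v=\Boh(1/w)$ at infinity. By the local form of $\mathbf y$, the only pole of $v$ is at $c_j$. It follows from \eqref{yloc} that this pole is simple, because $\mathbf y_{j-1}$ is bounded and $\mathbf y_j$ has a pole. Up to a constant factor, $v$ is therefore the solution of RH problem \ref{rhpv} with
\[
v^0(w)=\frac1{w-c_j}.
\]
Put $v_*=(\mathcal Cg)(c_j)$ and $u=u_{-1}\zeta^{-1}+u_0+\cdots$. The function $W'(\zeta)^{1/2}/(W(\zeta)-c_j)$ has no constant term, so $u_0/u_{-1}=v_*/b_j$. From \eqref{yloc} and \eqref{W} we obtain
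\[
\mathbf y_{j-1}(z_j)=\sqrt{\pi/2}\,\chi(z_j)(2u_0+u_{-1}),\qquad
1=\lim_{z\to z_j}(\xi_j-s_j)\mathbf y_j=\sqrt{2\pi}\,s_j^{a_j}\chi(z_j)u_{-1}\frac{|P''(c_j)|}{b_j^2}.
\]
Dividing these two relations gives the exact formula
\begin{equation}\label{exact}
\cD_j\ln F=\frac{b_j^2}2+b_jv_*,\qquad v_*=\frac1{2\pi\ii}\int_\Xi v^0g\ud w.
\end{equation}

We next estimate $v_*$. On $\Xi$ we have $|v^0|\lesssim1/\rho_j$, and the closed curve around $c_k$ has length $\lesssim\rho_k$. Hence $\|\mathfrak dv^0\|^2\lesssim\rho_j^{-2}\Lambda^{-1}$. By \eqref{sol},
\[
\Big|\int_\Xi v^0\cJ\mathcal C_-g\ud w\Big|\le\|\mathfrak dv^0\|\,\|\mathcal C_-g\|\lesssim\rho_j^{-2}\Lambda^{-1}.
\]
In $\int v^0\cJ v^0\ud w$, the arcs and the remainder in \eqref{matchj} satisfy the same bound. Let $W_k$ be the map $W$ at $c_k$, and put $f_k(\zeta)=W_k'(\zeta)^{1/2}v^0(W_k(\zeta))$. The explicit term in \eqref{matchj} gives
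\[
v_*=\sum_{k=1}^p\Res_{\zeta=0}\frac{f_k(\zeta)^2-2f_k(\zeta)f_k(-\zeta)}{8\zeta}+\Boh(\rho_j^{-2}\Lambda^{-1}).
\]
For $k\ne j$, the residue is $-1/(8b_k(c_j-c_k)^2)$. For $k=j$, write $\{\cdot,\cdot\}$ for the Schwarzian derivative. Then
\[
f_j=b_j^{1/2}\Big(\zeta^{-1}+\tfrac1{12}\{W,\zeta\}(0)\,\zeta+\cdots\Big),
\]
and the residue is $b_j\{W,\zeta\}(0)/16=-\{\zeta,w\}(c_j)/(16b_j)$.

To evaluate the last expression, let $h=w-c_j$. Then $P-P(c_j)=\frac12P''(c_j)h^2(1+ah+\cdots)$ with $a=\frac23\sigma_{j,1}$. The involution that exchanges $w_{j-1}$ and $w_j$ is $h\mapsto h^*=-h-ah^2-a^2h^3+\cdots$. The Schwarzian derivative of $h-h^*$ at $0$ is $\frac32a^2$. By \eqref{zetaloc} and Cauchy's estimates,
\[
\{\zeta,w\}(c_j)=\tfrac23\sigma_{j,1}^2+\Boh(\rho_j^{-3}).
\]
Since $b_k=N+\Boh(\Lambda^{-1})$ and $|c_j-c_k|\gtrsim\rho_j$, we conclude that
\[
b_jv_*=-\frac{\sigma_{j,2}}8-\frac{\sigma_{j,1}^2}{24}+\Boh(\rho_j^{-2}\Lambda^{-1}).
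\]
Comparing \eqref{exact} with \eqref{DPhi}, and using $s_j\partial_{s_j}=-\frac12\rho_j^2\cD_j$, we obtain the proposition.
\end{proof}

We have $\Lambda(\tau s)=\tau^{1/N}\Lambda(s)$. Integration along the ray $\tau s$, $\tau\ge1$, therefore shows that $F/\Phi$ has a nonzero limit along this ray, which it approaches with relative error $\Boh(\Lambda^{-1})$. On the segment from $\tau s$ to $\tau s'$, the minimum of $\Lambda$ tends to infinity with $\tau$. Integration along this segment shows that the limit is the same for all rays. Thus
\begin{equation}\label{upto}
F(s)=C^*\Phi(s)\big(1+\Boh(\Lambda^{-1})\big),\qquad s\in(0,\infty)^p,
\end{equation}
with a constant $C^*\neq0$ that depends only on $a_1,\dots,a_p$.

For a block $\cI=\{k,\dots,k+n-1\}$, let $C^*_\cI$ be this constant for the chain with exponents $a_{k+1},\dots,a_{k+n-1}$. We put $C_\cI^*=1$ if $n=1$.

\subsection{Decoupling of a block}
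\begin{proposition}\label{prop:dec}
Fix the set of vanishing entries of $s$, a block $\cI$ as in Section \ref{sec:origin}, and $t\in(0,\infty)^{n-1}$. Let $s'$ be obtained from $s$ by putting $s'_{k+i}=t_i/\kappa$ for $i=1,\dots,n-1$. As $\Lambda(s)\to\infty$,
\[
\frac{F(s')}{F(s)}\to\hat F(t),\qquad\frac{\Phi(s')}{\Phi(s)}\to\Big(\frac nN\Big)^{\gamma_\cI}\hat\Phi(t),\qquad\Lambda(s')\to\frac nN\hat\Lambda(t).
\]
\end{proposition}
\begin{proof}
We begin with $F$. Let $X$ be the solution for $s$. In $U_\cI$, the columns of $X$ with indices in $\cI$ form the matrix $A(z)\hat\Psi\mathsf K$ with $A$ analytic, by \eqref{rowI}. The rows of $X^{-1}$ with indices in $\cI$ form the matrix $(\hat\Psi\mathsf K)^{-1}A^\vee(z)$. Here $A^\vee$ has no jumps in $U_\cI$, and it is analytic there by (e) and \eqref{local}. Since $A^\vee A=I$, we can write
\[
A^\vee(z)A(z')=I+(\hat z'-\hat z)\,\mathsf b(\hat z,\hat z')
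\]
with $\mathsf b$ analytic. We claim that $\mathsf b\to0$ locally uniformly.

Fix $\varrho>0$, let $|\hat z|=2\varrho$, and consider row $i$ of $A^\vee(z)X(z')/(\hat z'-\hat z)$ as a function of $z'$. It has the form $X[v]$, where $v=\Boh(1/w)$ at infinity. The columns of $A^\vee(z)X(z)$ with indices outside $\cI$ vanish, so $v$ has poles only on the sheets in $\cI$. By \eqref{rowI}, after multiplying $v$ by a constant,
\begin{equation}\label{vb}
v=\frac{\hat w^i}{-\hat w^n-\hat z}+\sum_{i'=0}^{n-1}\mathsf b_{ii'}(\hat z,-\hat w^n)\,\hat w^{i'},\qquad|\hat w|<d^{1/3}.
\end{equation}
Thus $v$ solves RH problem \ref{rhpv}, with $v^0$ the sum of its $n$ principal parts.

As $d\to\infty$, the map $w-x_\cI\mapsto\hat w$ becomes linear on compact sets. The difference between $v^0$ and the first term of \eqref{vb} therefore tends to $0$ on $|\hat w|^n=\varrho$. On $\Xi$ we have $|v^0|\lesssim1/|w-x_\cI|$ and $|w-x_\cI|\gtrsim d^{1/3}$. The length bound for $\Xi$ gives $\|(w-x_\cI)^{-1}\|\to0$. By \eqref{sol} and the Cauchy-Schwarz inequality, $v-v^0\to0$ on $|\hat w|^n=\varrho$.

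Hence the sum in \eqref{vb} tends to $0$ at all $n$ roots of $-\hat w^n=\hat z'$ when $|\hat z'|=\varrho$. It follows that $\mathsf b\to0$ on the torus $|\hat z|=2\varrho$, $|\hat z'|=\varrho$. The maximum principle proves the claim.

Write $\hat\Psi=\hat A\hat\sC_r$ with all $r_i>\max t_i$. On the levels $k+1,\dots,k+n-1$ and in the variable $\hat z$, the kernel $K[X]$ is conjugate to \eqref{genker} for the shorter chain. Its function $\mathsf a$ is that of $K[\hat\Psi]$ plus $\hat A(\hat z)^{-1}\mathsf b\hat A(\hat z')$. The first limit now follows from \eqref{product} and Lemma \ref{lem:cont}.

We turn to $\Phi$. Follow the path $s_{k+i}=\tau t_i/\kappa$, $0\le\tau\le1$, along which
\[
\tau\partial_\tau=-\frac12\sum_{j=k+1}^{k+n-1}\rho_j^2\cD_j.
\]
Let $\hat x_i$, $\hat c_i$ and $\hat\rho_i$ belong to the shorter chain with gap sizes $t$. Suppose for the moment that the zeros with indices in $\cI$ stay within a large fixed distance of $x_\cI$, and that the other zeros move by less than $1$. Near $x_\cI$ we then have
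\[
P(w)=P_\cI(x_\cI)\big(1+\Boh(d^{-1})\big)\prod_{i\in\cI}(w-x_i).
\]
The critical values of the last product thus have moduli $(n/N)^n\tau t_i(1+\Boh(d^{-1}))$. Let $\bar x$ be the mean of its zeros. Continuity and homogeneity of the map from critical values to zeros, together with \eqref{rho}, give
\[
(x_{k+i}-\bar x,\ c_{k+i}-\bar x,\ \rho_{k+i})=\frac nN\tau^{1/n}\big((\hat x_i,\hat c_i,\hat\rho_i)+o(1)\big),
\]
uniformly in $\tau$. By \eqref{loewner}, the remaining zeros and critical points move with speed $\Boh(\tau^{2/n-1}/d)$, and so by $\Boh(1/d)$ in total. The same holds for $\bar x$, because $\sum x_i=0$. Our temporary assumption therefore persists up to $\tau=1$. In particular, $\Lambda(s')\to\frac nN\hat\Lambda(t)$.

By \eqref{loewner} again,
\[
\tau\partial_\tau\Big(-\frac N4\sum x_i^2\Big)=-\frac{n^2}4\tau^{2/n}\Big(\sum\hat\rho_i^2+o(1)\Big).
\]
The same identity holds for the shorter chain without the error term. Hence the total change of $-\frac N4\sum x_i^2$ tends to $-\frac n4\sum\hat x_i^2$. The change of $-N\sum\nu_ix_i$ tends to $-n\sum\hat\nu_i\hat x_i$, since $\sum\hat x_i=0$.

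The differences present in $\Phi(s)$ are $\gtrsim\Lambda(s)$ and change by $\Boh(1)$. The new differences in $\Phi(s')$ tend to $n/N$ times those in $\hat\Phi(t)$, and their exponents add up to $\gamma_\cI$. This gives the second limit.
\end{proof}

\subsection{Evaluation of the constant}
We claim that, for each fixed set of vanishing entries of $s$,
\begin{equation}\label{star}
\frac{F(s)}{\Phi(s)}\to C^*\prod_{\text{blocks }\cI}\frac{(|\cI|/N)^{\gamma_\cI}}{C^*_\cI}\qquad\text{as }\Lambda(s)\to\infty.
\end{equation}
We use induction on the number of blocks with at least two elements. If there are none, this is \eqref{upto}. Otherwise, apply Proposition \ref{prop:dec} to one such block $\cI$, with $\hat\Lambda(t)$ large. It gives
\[
\frac{F(s)}{\Phi(s)}=\frac{F(s')}{\Phi(s')}\Big(\frac nN\Big)^{\gamma_\cI}\frac{\hat\Phi(t)}{\hat F(t)}\,(1+o(1)).
\]
Let first $\Lambda(s)\to\infty$ and then $\hat\Lambda(t)\to\infty$. The induction hypothesis for $s'$, and \eqref{upto} for the shorter chain, prove \eqref{star}.

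It remains to show that $C^*=C$. Take $s=(s_1,0,\dots,0)$ and $\cI=\{1,\dots,p\}$. With $D=x_0-x_1$, we have
\[
x_0=\frac{pD}N,\qquad x_1=\dots=x_p=-\frac DN,\qquad c_1-c_k=\frac{pD}N\quad(k\ge2),\qquad s_1=p^p\Big(\frac DN\Big)^N.
\]
Consequently,
\begin{equation}\label{Phione}
\Phi(s)=(p/N)^{\frac{p-1}{12}}D^{\frac{p-1}{12}-\frac12\sum\nu_i^2}\exp\Big(-\frac{pD^2}4+D\sum\nu_i\Big).
\end{equation}
As observed in \cite{BB}, $\mathcal G_{11}$ is the scalar Meijer-$G$ kernel. Explicitly, differentiating $\mathcal B_{10}(tx,ty)$ in $t$ and integrating back gives
\[
\mathcal G_{11}(x,y)=\int_0^1G^{p,0}_{0,N}(tx\,|\,\nu_1,\dots,\nu_p,0)\,G^{1,0}_{0,N}(ty\,|\,0,-\nu_1,\dots,-\nu_p)\ud t.
\]
We apply \cite[Theorem 1.1]{CLM2} with $r=p$ and $q=0$, together with the exponents from \cite{CGS,CLM1} quoted there. It holds for all $\nu_1,\dots,\nu_p>-1$. Written in terms of $D$ and $\Upsilon=\frac12\sum_{1\le i<k\le p}(\nu_k-\nu_i)^2$, it states that
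\begin{multline*}
F(s_1,0,\dots,0)=p^{\frac{p^2-2}{24}-\Upsilon}N^{\Upsilon-\frac{p^2-1}{24}}e^{-(p-1)\zeta'(-1)}\prod_{i=1}^p\frac{G(1+\nu_i)}{(2\pi)^{\nu_i/2}}\\
\times D^{\frac{p-1}{12}-\frac12\sum\nu_i^2}\exp\Big(-\frac{pD^2}4+D\sum\nu_i\Big)\big(1+\Boh(D^{-1})\big).
\end{multline*}
We compare this with \eqref{star} and \eqref{Phione}, using $\gamma_\cI=\frac{(p-1)(p-2)}{24}-\Upsilon$. The result is
\[
\frac{C^*}{C^*_\cI}=p^{\frac{p-2}{24}}N^{-\frac{p-1}{24}}e^{-(p-1)\zeta'(-1)}\prod_{i=1}^p\frac{G(1+\nu_i)}{(2\pi)^{\nu_i/2}}=\frac C{C_\cI}.
\]
For $p=1$ we have $C_\cI^*=C_\cI=1$. By induction on $p$, it follows that $C^*=C$ for every chain satisfying \eqref{adm}. Formula \eqref{upto} is now Theorem \ref{th1}. Since there are only finitely many choices for the set of vanishing entries, \eqref{star} is Theorem \ref{th2}.\qed

\appendix
\section{The Bessel parametrix}\label{app}
We use the parametrix of \cite{KMVV} of order zero, normalized to tend to $I$ at infinity. For $\Re\zeta>0$, it is given in terms of modified Bessel functions of argument $\zeta$ by
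\[
B(\zeta)=\begin{pmatrix}
\sqrt{\frac{\pi\zeta}2}\,(I_0+I_1)e^{-\zeta}&-\ii\sqrt{\frac\zeta{2\pi}}\,(K_0-K_1)e^{\zeta}\\[6pt]
\ii\sqrt{\frac{\pi\zeta}2}\,(I_0-I_1)e^{-\zeta}&\sqrt{\frac\zeta{2\pi}}\,(K_0+K_1)e^{\zeta}
\end{pmatrix}.
\]
The Wronskian relation gives $\det B=1$. As $\zeta\to\infty$ in closed subsectors of $|\arg\zeta|<\pi/2$,
\begin{equation}\label{Basy}
B(\zeta)=I+\frac1{8\zeta}\begin{pmatrix}-1&2\ii\\2\ii&1\end{pmatrix}+\Boh(\zeta^{-2}).
\end{equation}
The same expansion holds for
\[
B(\zeta)\begin{pmatrix}1&0\\\mp e^{-2\zeta}&1\end{pmatrix},\qquad 0\le\mp\arg\zeta\le\frac\pi2.
\]
Indeed, the extra factor replaces $I_0(\zeta)$ and $I_1(\zeta)$ by $\pm\frac\ii\pi K_0(e^{\pm\pi\ii}\zeta)$ and $\pm\frac\ii\pi K_1(e^{\pm\pi\ii}\zeta)$, respectively.

\end{document}
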